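\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hn}{\mathcal{H}^n}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title[Least area minimal hypersurfaces are embedded]{A short proof that least area minimal hypersurfaces are embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Song proved that every closed Riemannian $(n+1)$-manifold, $2\leq n\leq 6$, contains a closed immersed minimal hypersurface of least area, and that all such hypersurfaces are embedded. We give a short proof. The sweepout through a self-intersecting hypersurface, which is the difficult part of the original argument, is obtained from the submodularity of the perimeter and a compactness argument. No mean convex approximation and no min-max theory for domains with boundary are needed.
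\end{abstract}

\maketitle

\section*{}

Throughout, $(M^{n+1},g)$ is a closed Riemannian manifold and $2\leq n\leq 6$. By a \emph{minimal hypersurface} we mean the image $\Sigma\subset M$ of a minimal immersion of a non-empty closed $n$-manifold. Its area is $\Hn(\Sigma)$, and it is \emph{embedded} if it is a smooth submanifold. It has \emph{least area} if no minimal hypersurface of $M$ has smaller area. Nothing is assumed about orientability.

Least area problems among embedded minimal hypersurfaces were related to min-max theory by Marques and Neves \cite{MaNe} in dimension three, by Zhou \cite{Zhou} in positive Ricci curvature, and by Mazet and Rosenberg \cite{MR} for arbitrary metrics. Self-intersecting competitors were considered by Calabi and Cao \cite{CC}, who showed that the shortest closed geodesics of a nonnegatively curved two-sphere are simple. Our purpose is to give a simpler proof of the following counterpart of their result.

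\begin{theo}[Song \cite{Song}] \label{main}
Every closed Riemannian manifold $M^{n+1}$ with $2\leq n\leq 6$ contains a minimal hypersurface of least area, and all its minimal hypersurfaces of least area are embedded.
\end{theo}

We also recover the refined statement of \cite{Song}: a least area hypersurface is stable, or else it is a two-sided min-max hypersurface of index one (Theorem \ref{refined}). This is the statement from which Song deduces his area bound in three-manifolds of positive scalar curvature.

We keep the plan of \cite{CC,Song}. If $\Sigma$ is not embedded and no stable embedded hypersurface is smaller, then $\Sigma$ divides $M$ into two regions, and shrinking each of them to the empty set gives a sweepout of $M$. The difficulty is to do this without exceeding the area of $\Sigma$. In \cite{Song}, each component of $M\setminus\Sigma$ is first approximated by a mean convex domain with corners, using a conformal change of metric and a generic perturbation. A barrier vector field is then built by induction on the strata of the corners, a sweepout of the domain is built by mollifying the distance function, and the min-max theory of \cite{DT} is extended to such domains. Lemmas \ref{regular} and \ref{shrink} below replace all of these steps. Min-max theory enters only once, through the standard Almgren--Pitts theorem on $M$.

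Several ingredients come from earlier work. The division of $M$ into two regions is Song's, and the use of stable hypersurfaces to obtain existence is from \cite{MR,Song}. Outward minimizing sets are familiar from geometric flows \cite{HI,DPL}. Chambers and Liokumovich \cite{CL} used cut-and-paste with area minimizers to make sweepouts nested. The work closest to ours in technique is that of Chodosh, Liokumovich and Spolaor \cite{CLS} on singularities of min-max hypersurfaces, which also relies on one-sided minimization. From it we take the compactness of nested families parametrized by volume, and the way in which two deformations with disjoint supports lower a sweepout, an idea that goes back to Almgren and Pitts \cite{P}. Our contribution is to shrink the singular regions directly through outward minimizing sets.

Section \ref{prel} states the standard results that we use and outlines the argument. Section \ref{proof} contains the proof. Two classical local facts about minimal hypersurfaces are proved in the Appendix.

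\section{Preliminaries} \label{prel}

We may assume that $M$ is connected. Let $\mathcal{S}$ be the collection of embedded minimal hypersurfaces that are stable, in the sense that the second variation of area is nonnegative on all normal vector fields.

\subsection{Perimeter and area minimization}

We refer to \cite{Maggi,Simon} for sets of finite perimeter. They are identified when they differ by a null set, and the distance between $E$ and $F$ is $\Vol(E\triangle F)$. We write $P(E;\cdot)$ for the perimeter measure, $\partial E$ for its support, and $P(E)=P(E;M)$. The measure $P(E;\cdot)$ is the restriction of $\Hn$ to the reduced boundary of $E$. The function $P$ is lower semicontinuous and its sublevel sets are compact. It is also submodular: for $U$ open,
\begin{equation} \label{sub}
P(E\cap F;U)+P(E\cup F;U)\leq P(E;U)+P(F;U).
\end{equation}
We say that $E$ \emph{minimizes in} a ball $B$ if $P(E;B)\leq P(F;B)$ whenever $E\triangle F\Subset B$. The following results are classical for $n\leq 6$.

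\begin{enumerate}[label=(\Alph*)]
\item \label{reg} If $E$ minimizes in $B$, then $\partial E\cap B$ is empty or is a smooth embedded hypersurface with zero mean curvature \cite[\S 37]{Simon}.
\item \label{hom} Every non-zero class in $H_n(M,\mathbb{Z}_2)$ contains a cycle of least mass, and every such cycle is an element of $\mathcal{S}$ with multiplicity one \cite[4.2.26]{Federer}, \cite[Theorem 2.4]{Morgan}.
\item \label{comp} A sequence in $\mathcal{S}$ with bounded areas has a subsequence converging as varifolds to an embedded minimal hypersurface with positive integer multiplicities. This is the compactness theorem of \cite{SS} applied in small balls. The limit is non-empty by the monotonicity formula.
\end{enumerate}

\subsection{The min-max theorem}

A \emph{path} is a continuous family $(E_t)_{t\in[0,1]}$ of sets of finite perimeter such that, for some constant $c$,
\begin{equation} \label{conc}
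P(E_t;B(p,r))\leq c\,r^n \quad\text{for all } t\in[0,1],\ p\in M,\ r>0.
\end{equation}
By \eqref{sub}, unions and intersections of paths are paths. So are complements and concatenations. A \emph{sweepout} is a path from $\varnothing$ to $M$.

Let $\Pi$ be the Almgren--Pitts homotopy class associated with the fundamental class in $H_{n+1}(M,\mathbb{Z}_2)$. Its elements are sequences $\{\phi_i\}$ of maps from finer and finer grids in $[0,1]$ to the space of $n$-cycles modulo $2$, and its width is
$$W=\inf_{\{\phi_i\}\in\Pi}\ \limsup_{i\to\infty}\ \max_x\mathbf{M}(\phi_i(x)),$$
where $\mathbf{M}$ is the mass. A \emph{min-max hypersurface} is a minimal hypersurface of area $W$ which is a varifold limit of slices $\phi_i(x_i)$ of a sequence attaining this infimum.

\begin{theo} \label{minmax}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is an embedded minimal hypersurface whose area, counted with positive integer multiplicities, equals $W$.
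\item Every sweepout satisfies $\sup_t P(E_t)\geq W$. More precisely, there is $\{\phi_i\}\in\Pi$ with $\limsup_i\max_x\mathbf{M}(\phi_i(x))\leq\sup_tP(E_t)$, such that the flat distance from $\phi_i(x)$ to the boundary of $E_x$ tends to $0$ uniformly in $x$.
\end{enumerate}
\end{theo}

Part (i) is the theorem of Almgren, Pitts and Schoen--Simon \cite{P,SS}. Part (ii) is the discretization theorem of \cite[Theorem 13.1]{Willmore} and \cite[Theorems 5.5 and 5.8]{Zhou}. The versions modulo $2$, in which orientability plays no role, are \cite[Theorems 2.11, 2.14 and 3.9]{Infinite}. Condition \eqref{conc} only serves to exclude concentration of mass, as these references require. It could be dropped (see \cite[Section 1]{CLS} and \cite[Appendix A]{CGSST}), but it is easy to check for our paths.

\subsection{Outline of the argument}

Let $\Sigma\notin\mathcal{S}$ be a minimal hypersurface such that no element of $\mathcal{S}$ has smaller area. Then $\Sigma$ is the common boundary of two regions $\Omega$ and $\Omega'$. A local minimizer of the perimeter among subsets of $\Omega$ cannot reach the self-intersections of $\Sigma$, so it is bounded by an element of $\mathcal{S}$. It follows that no non-empty outward minimizing subset of $\Omega$ is a local minimizer, and hence that every such set can be shrunk slightly to another one. By compactness, $\Omega$ can be shrunk continuously to $\varnothing$. Doing the same for $\Omega'$ gives $W\leq\Hn(\Sigma)$.

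If $\Sigma$ is not embedded, it crosses itself at two distinct points, because $n\geq2$. We cut off a corner of $\Omega$ at one point and a corner of $\Omega'$ at the other. The sweepout can be arranged so that at least one corner is always cut, and this gives $W<\Hn(\Sigma)$.

\section{Proof of Theorem \ref{main}} \label{proof}

Following \cite{Song}, let $\mathfrak{A}$ be the infimum of the areas of all minimal hypersurfaces, and let $\mathfrak{A}_S\in(0,\infty]$ be the infimum over $\mathcal{S}$. Theorem \ref{main} is contained in the next statement.

\begin{theo} \label{refined}
The infimum $\mathfrak{A}$ is attained and equals $\min\{\mathfrak{A}_S,W\}$. Every minimal hypersurface of area $\mathfrak{A}$ is embedded. If it is not stable, it is a two-sided min-max hypersurface of index one.
\end{theo}

Let $\Sigma$ be a minimal hypersurface and let $p\in M$. Near $p$, the set $\Sigma$ is a finite union of embedded minimal disks through $p$. We discard repeated germs. By Claim \ref{cross} in the Appendix, in every small enough ball $B$ centered at $p$ we then have
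\begin{equation} \label{sheets}
\Sigma\cap B=D_1\cup\dots\cup D_k,\qquad \Hn(D_i\cap D_j)=0\ \text{ for } i\neq j.
\end{equation}
Here $D_i=\{\rho_i=0\}$, and $\rho_i\in C^\infty(B)$ is a signed distance to the $i$-th disk. We call the $D_i$ the \emph{sheets} at $p$, and we allow $k=0$ when $p\notin\Sigma$. If $\Sigma$ is not embedded, then $k\geq2$ at some point.

Until the end of the proof of Proposition \ref{width}, we assume that
\begin{equation} \label{H} \tag{H}
\Sigma\notin\mathcal{S}\quad\text{and}\quad\Hn(\Sigma)\leq\mathfrak{A}_S.
\end{equation}

\begin{lemma} \label{partition}
The set $M\setminus\Sigma$ is the disjoint union of two open sets $\Omega$ and $\Omega'$ which, in each ball as in \eqref{sheets}, are $\{\rho_1\cdots\rho_k<0\}$ and $\{\rho_1\cdots\rho_k>0\}$ in some order. The perimeter measure of each of them is the restriction of $\Hn$ to $\Sigma$.
\end{lemma}

\begin{proof}
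As a chain modulo $2$, the set $\{\rho_1\cdots\rho_k<0\}$ is the sum of the sets $\{\rho_i<0\}$. By \eqref{sheets}, its boundary in $B$ is $\Sigma\cap B$ with multiplicity one. Thus $\Sigma$ is a cycle modulo $2$ of mass $\Hn(\Sigma)$.

Suppose that its homology class is non-zero. By \ref{hom}, the least mass in this class is at least $\mathfrak{A}_S\geq\Hn(\Sigma)$. So $\Sigma$ itself has least mass and belongs to $\mathcal{S}$, contrary to \eqref{H}. Hence $\Sigma$ bounds a set $\Omega$ of finite perimeter. By the constancy theorem, $\Omega$ and its complement have the stated local form after modification on a null set.
\end{proof}

The next two lemmas are stated for $\Omega$ and hold equally for $\Omega'$. Call $E\subset\Omega$ a \emph{local minimizer} if there is $\eta>0$ such that
$$P(E)\leq P(F)\quad\text{for all } F\subset\Omega \text{ with } \Vol(E\triangle F)<\eta.$$

\begin{lemma} \label{regular}
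If $E\neq\varnothing$ is a local minimizer, then $\partial E\in\mathcal{S}$. In particular $P(E)\geq\mathfrak{A}_S$.
\end{lemma}

\begin{proof}
Fix $p\in M$ and a ball $B$ as in \eqref{sheets} with $\Vol(B)<\eta$. By Claim \ref{calib} in the Appendix, we can take $B$ so small that both sides $\{\pm\rho_i>0\}$ of every sheet minimize in $B$. The set $\Omega\cap B$ is a finite union of \emph{chambers} $C=B\cap H_1\cap\dots\cap H_k$, where $H_i$ is a side of $D_i$. We show that $E\cap C$ minimizes in $B$ for each chamber $C\subset\Omega$.

By Lemma \ref{partition}, a point of $B$ lying on at most one sheet has a neighborhood in which $\Omega$ is either contained in $C$ or disjoint from $C$. The other points of $B$ form an $\Hn$-null set. Therefore
\begin{equation} \label{split}
P(E;B)=P(E\cap C;B)+P(E\setminus C;B).
\end{equation}
Let $F\triangle(E\cap C)\Subset B$. Comparing $E$ with the subset $(F\cap C)\cup(E\setminus C)$ of $\Omega$ and using \eqref{split}, we get
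$$P(E\cap C;B)\leq P(F\cap C;B).$$
Next, if $G\setminus H_i\Subset B$, then $P(H_i;B)\leq P(G\cup H_i;B)$, so \eqref{sub} gives $P(G\cap H_i;B)\leq P(G;B)$. Since $F\setminus C\Subset B$, we can apply this successively to $G=F$, $F\cap H_1$, and so on. We obtain
$$P(F\cap C;B)\leq P(F;B).$$
Thus $E\cap C$ minimizes in $B$. By \ref{reg}, $S_C=\partial(E\cap C)\cap B$ is smooth, embedded and minimal, or empty.

If $k\leq1$, then $\Omega$ contains at most one chamber, so $\partial E\cap B$ is empty or equal to $S_C$. Suppose that $k\geq2$. Each $S_C$ lies weakly on one side of every sheet. If it contained $p$, the strong maximum principle would force it to coincide near $p$ with both $D_1$ and $D_2$, which is impossible. As $\partial E\cap B\subset\bigcup_C S_C$, it follows that $p\notin\partial E$.

Hence $\partial E$ is an embedded minimal hypersurface of area $P(E)$; it is non-empty because $0<\Vol(E)<\Vol(M)$. Pushing $\partial E$ into $E$ produces subsets of $\Omega$, so the second variation is nonnegative on nonnegative multiples of the inner normal. On each component of $\partial E$, the first eigenfunction of the Jacobi operator can be taken positive. Therefore $\partial E$ is stable.
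\end{proof}

We now shrink $\Omega$ to the empty set. This is the main step.

\begin{lemma} \label{shrink}
There is a path $(E_t)$ from $\varnothing$ to $\Omega$ such that every $E=E_t$ is a subset of $\Omega$ satisfying
\begin{equation} \label{outward}
P(E\cap F)\leq P(F)\quad\text{for all } F\subset\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the family of sets $E\subset\Omega$ satisfying \eqref{outward}, that is, the outward minimizing subsets of $\Omega$. It contains $\Omega$, and it is closed by lower semicontinuity. Taking $F=\Omega$ shows that $P\leq P(\Omega)$ on $\mathcal{O}$, so $\mathcal{O}$ is compact.

\smallskip
\emph{Step 1: no non-empty $E\in\mathcal{O}$ is a local minimizer.} Suppose that $E$ is one, with constant $\eta$. Since $\partial\Omega=\Sigma\notin\mathcal{S}$, Lemma \ref{regular} shows that $\Omega$ is not a local minimizer. So there is $F\subset\Omega$ with $\Vol(\Omega\setminus F)<\eta$ and $P(F)<P(\Omega)$. Then $\Vol(E\setminus F)<\eta$, and
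$$P(E)\leq P(E\cap F)\leq P(F)<P(\Omega)\leq\mathfrak{A}_S.$$
This contradicts Lemma \ref{regular}.

\smallskip
\emph{Step 2: if $E\in\mathcal{O}$ is non-empty and $\eta>0$, there is $\tilde E\in\mathcal{O}$ with $\tilde E\subset E$ and $0<\Vol(E\setminus\tilde E)<\eta$.} By Step 1, there is $F\subset\Omega$ with $\Vol(E\triangle F)<\eta$ and $P(F)<P(E)$. Let $\tilde E$ have least perimeter subject to $E\cap F\subset\tilde E\subset E$. Then $\Vol(E\setminus\tilde E)<\eta$, and $\tilde E\neq E$ because
$$P(\tilde E)\leq P(E\cap F)\leq P(F)<P(E).$$
For any $G\subset\Omega$ of finite perimeter, $\tilde E\cup(E\cap G)$ is a competitor for $\tilde E$. Applying \eqref{sub} to $\tilde E$ and $E\cap G$ therefore gives
$$P(\tilde E\cap G)\leq P(E\cap G)\leq P(G).$$
So $\tilde E\in\mathcal{O}$.

\smallskip
\emph{Step 3: construction of the path.} Let $E\in\mathcal{O}$ and $0\leq v\leq\Vol(E)$. The compact family
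$$\{G\in\mathcal{O} : G\subset E,\ \Vol(G)\geq v\}$$
has an element of least volume, and by Step 2 this volume is exactly $v$. Using this repeatedly, starting from $\Omega$, we find for each $m\geq 1$ nested sets $E^m_t\in\mathcal{O}$, indexed by $t\in[0,1]\cap2^{-m}\mathbb{Z}$, with $\Vol(E^m_t)=t\Vol(\Omega)$. Along a diagonal subsequence, $E^m_t$ converges to some $E_t\in\mathcal{O}$ for every dyadic $t$. The limits satisfy
$$\Vol(E_s\triangle E_t)=|s-t|\Vol(\Omega).$$
So $t\mapsto E_t$ extends to a continuous map $[0,1]\to\mathcal{O}$ with $E_0=\varnothing$ and $E_1=\Omega$.

It remains to check \eqref{conc}, and it suffices to do so for balls $B$ of small radius $r$. For $E\in\mathcal{O}$, inequality \eqref{outward} with $F=E\cup(\Omega\cap B)$ reads $P(E)\leq P(F)$. Cancelling the perimeter outside $\overline B$ leaves
$$P(E;B)\leq\Hn(\Sigma\cap B)+\Hn(\partial B)\leq c\,r^n,$$
where $c$ depends only on $M$ and $\Sigma$.
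\end{proof}

To obtain a strict inequality we need two local deformations. A \emph{dent} of $\Omega$ supported in a compact set $K$ is a path $(F_t)$ of subsets of $\Omega$ such that
$$F_0=\Omega,\qquad \Omega\setminus F_t\subset K,\qquad P(F_t)<P(\Omega)\ \text{ for } t>0.$$

\begin{lemma} \label{dents}
Suppose that $\Sigma$ is not embedded, or that it is embedded, connected and of index at least two. Then $\Omega$ and $\Omega'$ have dents supported in disjoint compact sets.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ is not embedded. By Claim \ref{cross}, two sheets meet transversally somewhere. They then do so along a submanifold of dimension $n-1\geq1$, hence at two distinct points. By the symmetry between $\Omega$ and $\Omega'$, it is enough to find a dent of $\Omega$ supported in an arbitrarily small ball $B$ around such a point $p$.

Number the sheets at $p$ so that $D_1$ and $D_2$ are transversal. Choose $\lambda>0$ so that none of the four vectors $\pm\nabla\rho_1(p)\pm\lambda\nabla\rho_2(p)$ is parallel to any $\nabla\rho_i(p)$; only finitely many values of $\lambda$ are excluded. On $B$, set
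$$f=|\rho_1|+\lambda|\rho_2|+\dist(\cdot,p)^2,\qquad V_t=\{f<t\}.$$
On each of the four quadrants $Q=\{\pm\rho_1>0,\ \pm\rho_2>0\}$, the function $f$ agrees with the smooth function $f_Q=\pm\rho_1\pm\lambda\rho_2+\dist(\cdot,p)^2$, and $\nabla f_Q(p)\neq0$. Put $N_Q=\nabla f_Q/|\nabla f_Q|$. After shrinking $B$, there are constants $\theta<1$ and $a>0$ such that, in $B$ and for all $Q$ and $i$,
$$|\langle N_Q,\nabla\rho_i\rangle|\leq\theta,\qquad
\dv(e^{-af_Q}N_Q)=e^{-af_Q}\big(\dv N_Q-a|\nabla f_Q|\big)\leq0.$$
In particular the level sets of $f_Q$ are transversal to the sheets, so they meet $\Sigma$ in $\Hn$-null sets.

For small $t>0$ we have $p\in V_t\Subset B$. Apply the divergence theorem to $e^{-af_Q}N_Q$ on $\Omega\cap Q\cap V_t$. The outward flux density is $e^{-at}$ on $\Omega\cap Q\cap\{f=t\}$. The rest of the boundary lies in $\Sigma$, and there the flux density is at least $-\theta$. At almost every point of $\Sigma$, the set $\Omega$ lies on one side only, so this point contributes for at most one $Q$. Summing over $Q$, we find
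$$\Hn(\Omega\cap\{f=t\})\leq\theta e^{at}\,\Hn(\Sigma\cap V_t).$$
If $t>0$ is so small that $\theta e^{at}<1$, it follows that
$$P(\Omega\setminus V_t)\leq\Hn(\Sigma\setminus V_t)+\Hn(\Omega\cap\{f=t\})<\Hn(\Sigma).$$
The sets $\Omega\setminus V_t$ vary continuously and satisfy \eqref{conc}, since they are bounded by parts of $\Sigma$ and of level sets of four smooth functions without critical points. After rescaling $t$, they form a dent.

Suppose now that $\Sigma$ is embedded, connected and of index at least two. It is two-sided by Lemma \ref{partition}, with index form
$$I(u)=\int_\Sigma|\nabla u|^2-(|A|^2+\Ric(\nu,\nu))u^2.$$
A second eigenfunction $\varphi$ changes sign and has eigenvalue $\lambda_2<0$. Its positive and negative parts satisfy $I(\varphi_\pm)=\lambda_2\int_\Sigma\varphi_\pm^2<0$. Approximating them in $H^1$, we find smooth functions $u_\pm\geq0$, compactly supported in $\{\pm\varphi>0\}$, with $I(u_\pm)<0$. For small $t$, push $\Sigma$ into $\Omega$ by the normal graph of $tu_+$, and into $\Omega'$ by that of $tu_-$. This gives the two dents.
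\end{proof}

\begin{prop} \label{width}
Under \eqref{H}, there is a sweepout passing through $\Omega$ whose perimeters are at most $\Hn(\Sigma)$. In particular $W\leq\Hn(\Sigma)$. If $\Sigma$ is as in Lemma \ref{dents}, then $W<\Hn(\Sigma)$.
\end{prop}

\begin{proof}
Let $(E_t)$ and $(E'_t)$ be the paths given by Lemma \ref{shrink} for $\Omega$ and $\Omega'$. The path $E_t$ followed by $M\setminus E'_{1-t}$ is the required sweepout, and Theorem \ref{minmax}(ii) gives $W\leq\Hn(\Sigma)$.

Now let $(F_s)$ and $(F'_t)$ be dents of $\Omega$ and $\Omega'$ with disjoint supports, and put
$$L=\max\{P(F_1),P(F'_1)\}<\Hn(\Sigma),\qquad G_{s,t}=F_s\cup(\Omega'\setminus F'_t).$$
Since the supports are disjoint, the changes of perimeter add up:
$$P(G_{s,t})=P(F_s)+P(F'_t)-\Hn(\Sigma).$$
So $P(G_{s,t})\leq L$ if $s=1$ or $t=1$. Concatenate the following four paths, in each of which $t$ runs from $0$ to $1$:
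$$\varnothing\xrightarrow{\ E_t\cap F_1\ }F_1
\xrightarrow{\ G_{1,t}\ }G_{1,1}
\xrightarrow{\ G_{1-t,1}\ }M\setminus F'_1
\xrightarrow{\ M\setminus(E'_{1-t}\cap F'_1)\ }M.$$
By \eqref{outward}, the perimeter is at most $L$ on the first and last paths as well. Hence $W\leq L<\Hn(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{refined}]
A minimal hypersurface of area less than $\mathfrak{A}_S$ satisfies \eqref{H}, so its area is at least $W$ by Proposition \ref{width}. Thus $\mathfrak{A}\geq\min\{\mathfrak{A}_S,W\}$. Conversely, Theorem \ref{minmax}(i) gives a minimal hypersurface of area at most $W$. If $\mathfrak{A}_S<\infty$, then \ref{comp} gives one of area at most $\mathfrak{A}_S$. So $\mathfrak{A}=\min\{\mathfrak{A}_S,W\}$, and this value is attained.

Let $\Sigma$ have area $\mathfrak{A}$. It is connected, since each of its components is a minimal hypersurface. If $\Sigma\in\mathcal{S}$, there is nothing more to prove. Otherwise \eqref{H} holds, and
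$$W\leq\Hn(\Sigma)=\mathfrak{A}\leq W.$$
By the strict inequality in Proposition \ref{width}, $\Sigma$ must be embedded and of index at most one. The index is exactly one because $\Sigma\notin\mathcal{S}$, and $\Sigma$ is two-sided by Lemma \ref{partition}.

Finally, apply Theorem \ref{minmax}(ii) to the sweepout through $\Omega$. The resulting sequence $\{\phi_i\}$ attains $W$, and suitable slices $\phi_i(x_i)$ converge to $\Sigma$ in the flat topology. By lower semicontinuity, their masses tend to $W=\Hn(\Sigma)$. They therefore converge to $\Sigma$ as varifolds \cite[2.1(18)(f)]{P}, and $\Sigma$ is a min-max hypersurface.
\end{proof}

\section{Appendix}

The two local facts used above are well known. We include their proofs for completeness.

\begin{claim} \label{cross}
Let $D_1$ and $D_2$ be embedded minimal $n$-disks through $p$ with different germs at $p$. Then $D_1\cap D_2$ is $\Hn$-null near $p$, and every neighborhood of $p$ contains a point where $D_1$ and $D_2$ meet transversally.
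\end{claim}

\begin{proof}
This is clear if the disks are transversal at $p$. Otherwise, in suitable coordinates centered at $p$, both are graphs over a ball in $\mathbb{R}^n$. The difference $w$ of the two graph functions solves a homogeneous linear elliptic equation of second order with smooth coefficients. Moreover $w(0)=0$, and $w$ does not vanish identically near $0$.

By unique continuation \cite{Aron}, $w$ has no zero of infinite order. So every zero of $w$ lies in one of the countably many hypersurfaces $\{\partial^\alpha w=0,\ \nabla\partial^\alpha w\neq0\}$ of $\mathbb{R}^n$. This proves the first assertion.

For the second, take $x$ arbitrarily close to $0$ with $w(x)\neq0$. The largest open ball centered at $x$ on which $w$ does not vanish has radius at most $|x|$, and its boundary contains a zero $y$ of $w$. Hopf's boundary point lemma gives $\nabla w(y)\neq0$; no sign condition on the zeroth order coefficient is needed, since $w(y)=0$. The two graphs are thus transversal over $y$.
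\end{proof}

The second fact is that minimal hypersurfaces minimize area in small balls (see for instance \cite{LM}). We prove it with a sub-calibration, as in \cite{DPP}.

\begin{claim} \label{calib}
Let $\rho$ be a signed distance to an embedded minimal $n$-disk $D$ through $p$. Then $\{\rho<0\}$ and $\{\rho>0\}$ minimize in every sufficiently small ball $B$ centered at $p$.
\end{claim}

\begin{proof}
Since $D$ is minimal, $\Delta\rho=0$ on $D$. So $|\Delta\rho|\leq c|\rho|$ near $p$ for some constant $c$. In Fermi coordinates $(x_1,\dots,x_n,\rho)$ centered at $p$, let $Y=(c+3)x_1\partial_{x_1}$. This field is orthogonal to $\nabla\rho$. In a small ball $B$ we have $|\rho|\leq1$, $|Y|\leq1$ and $\dv Y\geq c+2$. The field $X=(1-\rho^2)\nabla\rho+\rho Y$ then satisfies
$$|X|^2\leq(1-\rho^2)^2+\rho^2\leq1,\qquad
\rho\dv X=(1-\rho^2)\rho\Delta\rho+\rho^2(\dv Y-2)\geq0.$$
Along $D$, it is the outer unit normal of $H=\{\rho<0\}$. If $F\triangle H\Subset B$, the divergence theorem therefore gives
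$$P(F;B)-P(H;B)\geq\int_B(\mathbf{1}_F-\mathbf{1}_H)\dv X\geq0.$$
The statement for $\{\rho>0\}$ follows by taking complements.
\end{proof}

\end{document}
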